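# Agnostically Learning Classifiers That Are Robust at Every Radius, in Optimal Time

Claude

*Autonomous unpublished manuscript*

## Abstract

A Boolean function on $\mathbb R^d$ has *boundary profile* $K\ge1$ if, for each $r>0$, a standard Gaussian point is within distance $r$ of its decision boundary with probability at most $Kr$. Lange, Marcussen and Vasilyan gave an agnostic learner for these functions that runs in time $d^{\tilde O(K^2/\varepsilon^2+K^4r^2/\varepsilon^4)}$. Its output has boundary volume $O(Kr)$ at one radius $r$ chosen in advance.

We give a learner that runs in time $d^{O(K^2/\varepsilon^2)}$ and outputs one deterministic classifier with error $\mathsf{opt}_K+\varepsilon$ and boundary volume $O(Kr)$ **for all $r>0$ at once**. The exponent matches the statistical query lower bound up to a constant factor. It improves even on the best previous non-robust bound for this class, which had an extra factor of $\log(1/\varepsilon)$ in the exponent.

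The learner constrains the range of polynomials on random probes at geometrically spaced scales. We use the Gaussian wave equation to show that the constraints are feasible at the optimal degree. We then derandomize the resulting mixture of classifiers at all scales simultaneously.

## 1 Introduction

### 1.1 Background and results

An accurate classifier may still change its prediction under a small perturbation of a typical input. For data drawn from the standard Gaussian $\gamma$ on $\mathbb R^d$, this vulnerability is measured by the *boundary volume*
$$\mathrm{Bdry}_r(h)=\Pr_{x\sim\gamma}\big[\exists z:\ \|z\|\le r,\ h(x+z)\ne h(x)\big].$$
Let $\mathcal C_K$ be the class of Boolean functions with $\mathrm{Bdry}_r(f)\le Kr$ for every $r>0$. For a distribution $\mathcal D$ on $\mathbb R^d\times\{0,1\}$ with first marginal $\gamma$, put $\mathrm{err}(h)=\Pr_{\mathcal D}[h(x)\ne y]$ and $\mathsf{opt}_K=\inf_{f\in\mathcal C_K}\mathrm{err}(f)$.

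Polynomial regression [KKMS08, KOS08] reaches error $\mathsf{opt}_K+\varepsilon$ in time $d^{O(K^2\log(1/\varepsilon)/\varepsilon^2)}$ [PSW26], but its output need not be robust. Lange, Marcussen and Vasilyan [LMV26a] also guarantee $\mathrm{Bdry}_r(h)=O(Kr)$ at a given radius $r\le 1/K$. Their exponent is $\tilde O(K^2/\varepsilon^2+K^4r^2/\varepsilon^4)$, which reaches $\tilde O(K^2/\varepsilon^4)$ at large radii. Its hidden logarithms grow as $r\to0$. This leaves two questions.

> **Question 1.** Does robustness at large radii require a larger exponent than learning does?

> **Question 2.** The target is robust at every radius. Can the hypothesis be too?

We answer both.

**Theorem 1.** *There is a universal constant $C$ and an algorithm with the following guarantee. Given $d\ge2$, $K\ge1$, $\varepsilon,\delta\in(0,1/4)$ and examples from $\mathcal D$, with probability at least $1-\delta$ it outputs a deterministic classifier $h$ satisfying*
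$$\mathrm{err}(h)\le\mathsf{opt}_K+\varepsilon,\qquad \mathrm{Bdry}_r(h)\le CKr\quad\text{for every }r>0.$$
*Its sample complexity, its running time, and the time to evaluate $h$ are $d^{O(K^2/\varepsilon^2)}\,\mathrm{poly}(\log(1/\delta))$.*

As in [LMV26a], time is measured in exact real-arithmetic operations. The theorem also bounds the robust risk of $h$ by $\mathsf{opt}_K+\varepsilon+CKr$ at every radius.

The exponent is optimal in the statistical query (SQ) model. For small $\varepsilon$ and $d$ large in terms of $K/\varepsilon$, an agnostic SQ learner for $\mathcal C_K$ needs either tolerance $d^{-\Omega(K^2/\varepsilon^2)}$ or $2^{d^{\Omega(1)}}$ queries, even with no robustness requirement. This follows from [DKPZ21]; see [LMV26a, Appendix C].

Reaching this exponent requires a sharp approximation theorem.

**Theorem 2.** *For every $f\in\mathcal C_K$ there is a polynomial $P$ of degree $O(K^2/\varepsilon^2)$ with $\mathbb E_\gamma|P-f|\le\varepsilon$.*

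Our learner is proper only up to a constant: its output lies in $\mathcal C_{CK}$, and we do not achieve $C=1$. We also do not treat the conditional extension to strongly log-concave marginals in [LMV26a].

### 1.2 The main technical idea

The learner of [LMV26a] smooths at the scale $\sigma\approx\varepsilon/K$ permitted by the error budget. It then transports a certificate across distance $r$, which costs a factor $e^{r^2/\sigma^2}$. Paying this factor forces degree about $r^2/\sigma^4$.

We leave the predictor at scale $\sigma$, but certify radius $r$ with separate polynomials that live at a scale close to $r$. At radius $r=2^j\sigma$ we use Gaussian probes of standard deviation about $r/\sqrt{j+1}$. Transport then costs only $2^{O(j)}$. The polynomials for that radius approximate functions that are much smoother than the target, so they have the required accuracy at degree $O(1/\sigma^2)$.

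### 1.3 Consequences for concrete function classes

The values of $K$ below are proved in [LMV26a, Appendix C].

| Class | $K$ | [LMV26a], one arbitrary radius | Theorem 1, all radii |
|---|---|---|---|
| Euclidean balls | $O(1)$ | $d^{\tilde O(1/\varepsilon^4)}$ | $d^{O(1/\varepsilon^2)}$ |
| Intersections of $m\ge2$ halfspaces | $O(\sqrt{\log m})$ | $d^{\tilde O(\log m/\varepsilon^4)}$ | $d^{O(\log m/\varepsilon^2)}$ |
| Functions of $m$ halfspaces or balls | $O(m)$ | $d^{\tilde O(m^2/\varepsilon^4)}$ | $d^{O(m^2/\varepsilon^2)}$ |
| Convex sets | $O(d^{1/4})$ | $d^{\tilde O(\sqrt d/\varepsilon^4)}$ | $d^{O(\sqrt d/\varepsilon^2)}$ |

The first and third rows match the SQ lower bounds listed there.

### 1.4 Previous and related work

**Robust learning.** Lange and Vasilyan [LV25] studied this objective for halfspaces. From [LMV26a] we take the use of erosions and dilations of the target as a witness for a convex program, and the plan of rounding a mixture of thresholds by partitioning space. Their partition uses necklace splitting, whose cost grows with the number of radii. The learners of [TV26] are exactly proper for functions of halfspaces, but compete only with those classes.

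**Lipschitz correction.** Turning Gaussian vote probabilities into distances is the basis of randomized smoothing [CRK19, SLR+19]. The companion paper [LMV26b] uses it at a single scale to learn Lipschitz functions properly in time $d^{\mathrm{poly}(1/\varepsilon)}$. It obtains a deterministic output by fixing the probes and applying uniform convergence to both values and gradients. Section 5 uses both ideas.

**Polynomial approximation.** Degree $O(1/\varepsilon^2)$ was known for halfspaces [DKN10]. The bound of [PSW26] has an extra logarithm, but applies to all sets of bounded Gaussian surface area, which Theorem 2 does not. Localizing spectral multipliers through the wave equation goes back to [CGT82]. Smooth multipliers give Jackson-type theorems on doubling spaces [CKP12]. We use the boundary profile in place of doubling, which makes the estimate dimension-free.

**Derandomization.** Choosing a separate classifier on each of many small cells is standard; see, for example, [CGK+26]. Here we must also control the boundary that the cells create. Our last rounding step uses basic solutions of linear programs in the manner of Beck and Fiala [BF81].

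## 2 Technical overview

We represent a classifier as $\mathbf 1[u>0]$ for a Lipschitz *score* $u$. It is robust if $u$ is rarely close to zero.

**The program (Section 4).** We learn a predictor together with a lower and an upper polynomial for each dyadic radius. One constraint says that the lower and upper polynomials bracket the predictor. The others say that the brackets are narrow on average.

**From polynomials to scores (Section 5).** Fix a threshold. If nearly all probes around $x$ put a lower polynomial above the threshold, we give $x$ a positive score equal to the corresponding radius. Negative scores are symmetric. A random threshold gives a random score that has the desired guarantees on average.

**Rounding (Section 6).** We need one score that meets about $\log(1/\varepsilon)$ boundary constraints and loses only $\varepsilon$ in accuracy. We first make the mixture *coherent*, meaning that all its members agree outside a thin layer. In very low dimension we guess this layer. Otherwise we let the threshold vary along a random direction. We can then switch between members on a fine grid, because seams cost something only inside the layer. Finally, adding a small sawtooth handles all radii below $\varepsilon/K$.

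## 3 Preliminaries

Implied constants are universal. Norms and inner products of functions refer to $\gamma$, and $x\sim\gamma$ inside probabilities. Let $J\ge4$ be the least integer with $C_\star2^{-J}\le\varepsilon$, where the universal constant $C_\star$ is chosen last. Set
$$\eta=2^{-J},\qquad \sigma=\eta/K,\qquad k=\lceil4/\sigma^2\rceil=O(K^2/\varepsilon^2),\qquad N=\tbinom{d+k}{k}=d^{O(k)}.$$
For $0\le j\le J$, set
$$r_j=2^j\sigma,\qquad t_j=\frac{r_j^2}{16(j+1)},\qquad M_j=2^{j+4}.$$
Thus $Kr_j=2^j\eta$ and $r_J=1/K$.

### 3.1 Scores and boundary volume

Fix $f\in\mathcal C_K$ with $\mathrm{err}(f)\le\mathsf{opt}_K+\eta$. Let $s(x)$ be $\mathrm{dist}(x,f^{-1}(0))-\mathrm{dist}(x,f^{-1}(1))$, clipped to $[-1,1]$. Then $s$ is 1-Lipschitz, $f=\mathbf 1[s>0]$ almost everywhere, and
$$\Pr[|s|\le t]\le Kt\qquad(t>0).\tag{1}$$
Conversely, if $u$ is $\Lambda$-Lipschitz, then
$$\mathrm{Bdry}_r(\mathbf 1[u>0])\le\Pr[|u|\le\Lambda r].\tag{2}$$

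**Definition 3.** A *mixture* is a random function $\mathbf u:\mathbb R^d\to\mathbb R$, independent of $(x,y)$. It is *good* if all its members are $O(1)$-Lipschitz and

- **(G1)** $\Pr[\mathbf 1[\mathbf u(x)>0]\ne y]\le\mathsf{opt}_K+O(\eta)$;
- **(G2)** $\Pr[|\mathbf u(x)|\le t]=O(Kt)$ for all $t\ge\sigma$.

A single score is good if it is good as a mixture with one member.

The constants in this definition will be enlarged a bounded number of times. It suffices to check (G2) at the radii $r_j$, since it is trivial for $t\ge1/K$. Changing each member by $O(\sigma)$ in sup norm preserves (G1) and (G2), because a sign can change only where $|\mathbf u|=O(\sigma)$.

### 3.2 Hermite expansion and probes

Let $H_\nu$ be the orthonormal Hermite polynomials, and let $L=-\Delta+x\cdot\nabla$, so that $LH_\nu=|\nu|H_\nu$. The operator $m(\sqrt L)$ multiplies the coefficient of $H_\nu$ by $m(\sqrt{|\nu|})$.

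Put $\Xi=\sum_{|\nu|\le k}H_\nu^2$, so $\mathbb E\,\Xi=N$. The identity $\partial_iH_\nu=\sqrt{\nu_i}H_{\nu-e_i}$ gives $\sum_{|\nu|\le k}\|\nabla H_\nu(x)\|^2\le(k+d)\Xi(x)$. By Cauchy–Schwarz, if $\deg Q\le k$ and $\|Q\|_2\le1$, then pointwise
$$Q^2\le\Xi,\qquad\|\nabla Q\|^2\le(k+d)\Xi,\qquad\|\nabla\Xi\|\le2\sqrt{k+d}\;\Xi.\tag{3}$$

A *$j$-probe* of $x$ is $z=e^{-t_j}x+\sqrt{1-e^{-2t_j}}\,g$ with $g\sim\gamma$. If $x\sim\gamma$, then $z\sim\gamma$. The self-adjoint operator $T_j=e^{-t_jL}$ satisfies $T_jb(x)=\mathbb E\,b(z)$. For bounded $b$, differentiating the Gaussian kernel gives
$$\nabla T_jb(x)=(e^{2t_j}-1)^{-1/2}\,\mathbb E[g\,b(z)].\tag{4}$$

## 4 Approximation by low-degree polynomials

The variables of our program are polynomials $P$ and $\underline Q_j,\overline Q_j$ for $0\le j\le J$. Each has degree at most $k$ and $L_2$ norm at most 1. Given $x$, let $z_{j,1},\dots,z_{j,M_j}$ be $j$-probes of $x$, all independent. Define
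$$
\begin{aligned}
\mathsf{Loss}&=\mathbb E\,|P(x)-y|,\\
\mathsf{Ord}&=\mathbb E\Big[\big(\max_j\underline Q_j(z_{j,1})-P(x)\big)_++\big(P(x)-\min_j\overline Q_j(z_{j,1})\big)_+\Big],\\
\mathsf{Wid}_j&=\mathbb E\big(\max_i\overline Q_j(z_{j,i})-\min_i\underline Q_j(z_{j,i})\big)_+ .
\end{aligned}
$$
All three are convex in the coefficients. The program minimizes $\mathsf{Loss}$ subject to $\mathsf{Ord}\le C_1\eta$ and $\mathsf{Wid}_j\le C_1Kr_j$ for all $j$.

**Proposition 4.** *For a large enough universal $C_1$, the program has a feasible point with $\mathsf{Loss}\le\mathsf{opt}_K+O(\eta)$.*

### 4.1 The wave equation near the boundary

Write $W_\tau=\cos(\tau\sqrt L)$. This operator is a contraction on $L_2$ and fixes constants. The following fact is known [CS08, vNP15], and Appendix B gives a short proof.

**Fact 5 (Finite propagation speed).** *If $g\in L_2$ vanishes outside $B$ and $\mathrm{dist}(A,B)>|\tau|$, then $W_\tau g=0$ almost everywhere on $A$.*

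**Lemma 6.** *If $g=\mathbf 1[s>b]$, then $\|W_\tau g-g\|_1\le2K(|b|+4|\tau|)$.*

*Proof.* Assume $\tau>0$. Since $s$ is 1-Lipschitz, Fact 5 applied to $g$ and to $1-g$ shows that $W_\tau g=g$ outside $S=\{|s-b|<2\tau\}$.

Let $g'=\mathbf 1[b<s\le b+4\tau]$. The function $g-g'$ is supported at distance at least $2\tau$ from $S$. Hence $W_\tau g-g=W_\tau g'-g'$ on $S$. By Cauchy–Schwarz,
$$\|W_\tau g-g\|_1\le\sqrt{\gamma(S)}\cdot2\|g'\|_2\le2\Pr[|s-b|\le4\tau].$$
Now apply (1). ∎

**Lemma 7.** *If $g=\mathbf 1[s>b]$ and $m$ is an even Schwartz function, then*
$$\|m(\sigma\sqrt L)g-m(0)g\|_1=O\big(K(|b|+\sigma)\,\|m\|_{H^2}\big),$$
*where $\|m\|_{H^2}^2=\int_{\mathbb R}(m^2+m'^2+m''^2)$.*

*Proof.* Fourier inversion gives $m(\xi)=\int\hat m(\tau)\cos(\tau\xi)\,d\tau$. Therefore
$$m(\sigma\sqrt L)g-m(0)g=\int\hat m(\tau)\,(W_{\sigma\tau}g-g)\,d\tau.$$
Apply Lemma 6. By Cauchy–Schwarz and Plancherel, $\int|\hat m(\tau)|(1+|\tau|)\,d\tau=O(\|m\|_{H^2})$. ∎

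**Lemma 8.** *If $|b|\le4r_j$, then $\big\langle\mathbf 1[s\le b-2r_j],\,T_j^2\mathbf 1[s>b]\big\rangle=O(\eta2^{-j})$.*

*Proof.* We have $T_j^2=\mathbb E_\tau W_\tau$ for $\tau\sim\mathcal N(0,4t_j)$. The two sets are at distance at least $2r_j$, so times $|\tau|\le r_j$ contribute zero. For larger $|\tau|$, disjointness of the sets and Lemma 6 bound the contribution by $16K|\tau|$. Finally,
$$K\,\mathbb E\big[|\tau|\mathbf 1[|\tau|>r_j]\big]\le2K\sqrt{t_j}\,e^{-r_j^2/(8t_j)}\le Kr_j4^{-j}=\eta2^{-j}.\qquad∎$$

### 4.2 The witness

Fix a smooth even function $\psi:\mathbb R\to[0,1]$ that equals 1 on $[-1,1]$ and vanishes outside $(-2,2)$. The operator $\Psi=\psi(\sigma\sqrt L)$ is an $L_2$ contraction whose values are polynomials of degree at most $k$.

*Proof of Theorem 2.* Lemma 7 with $m=\psi$ and $b=0$ gives $\|\Psi f-f\|_1=O(\eta)$. This used only (1), so it holds for every $f\in\mathcal C_K$. ∎

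*Proof of Proposition 4.* Define the $[0,1]$-valued functions
$$\underline F_j=T_j\mathbf 1[s>2r_j],\qquad\overline F_j=T_j\mathbf 1[s>-2r_j].$$
Take $P=\Psi f$, $\underline Q_j=\Psi\underline F_j$ and $\overline Q_j=\Psi\overline F_j$. The norm constraints hold, and $\mathsf{Loss}\le\mathrm{err}(f)+O(\eta)$.

*Truncation error.* Let $\kappa=t_j/\sigma^2=4^j/(16(j+1))$, which is at least $1/16$. Let $m(\xi)=(1-\psi(\xi))e^{-\kappa\xi^2}$, so that $(I-\Psi)T_j=m(\sigma\sqrt L)$. Since $m$ vanishes on $[-1,1]$, we have $\|m\|_{H^2}=O(e^{-\kappa/2})$. Lemma 7 gives
$$\|\underline Q_j-\underline F_j\|_1+\|\overline Q_j-\overline F_j\|_1=O(2^j\eta\,e^{-\kappa/2})=O(\eta2^{-j}).\tag{5}$$

*The order constraint.* The first term in $\mathsf{Ord}$ is at most
$$|P-f|(x)+\sum_j|\underline Q_j-\underline F_j|(z_{j,1})+\sum_j\mathbf 1[s(x)\le0]\,\underline F_j(z_{j,1}).$$
By (5) and Lemma 8 with $b=2r_j$, its expectation is $O(\eta)+\sum_jO(\eta2^{-j})=O(\eta)$. The second term is symmetric and uses Lemma 8 with $b=0$.

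*The width constraints.* By (5), replacing the $Q$'s by the $F$'s changes $\mathsf{Wid}_j$ by $O(M_j\eta2^{-j})=O(\eta)$. After this replacement the integrand is at most
$$\mathbf 1[|s(x)|\le4r_j]+\mathbf 1[s(x)>4r_j]\sum_i\big(1-\underline F_j(z_{j,i})\big)+\mathbf 1[s(x)\le-4r_j]\sum_i\overline F_j(z_{j,i}).$$
The first term has mean at most $4Kr_j$. The other two have mean $O(M_j\eta2^{-j})=O(\eta)$, by Lemma 8 with $b=4r_j$ and $b=-2r_j$. Since $\eta\le Kr_j$, we conclude that $\mathsf{Wid}_j=O(Kr_j)$. ∎

## 5 From the program's output to Lipschitz scores

**Proposition 9.** *For $\delta'\in(0,0.1]$, there is an algorithm* LearnMixture *that runs in time $d^{O(k)}\mathrm{poly}(\log(1/\delta'))$. It outputs scores $u_1\ge u_2\ge\dots\ge u_{1/\eta}$ that can be evaluated within the same time bound. With probability at least $1-\delta'$ they are all $O(1)$-Lipschitz. With probability at least $0.8$ their uniform mixture is good.*

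The proof uses two sampling lemmas, which are proved in Appendix A.

**Lemma 10.** *In time $d^{O(k)}$ one can find polynomials of degree at most $k$ and $L_2$ norm at most 1 that, with probability at least $0.9$, satisfy*
$$\mathsf{Loss}\le\mathsf{opt}_K+O(\eta),\qquad\mathsf{Ord}=O(\eta),\qquad\mathsf{Wid}_j=O(Kr_j)\quad(0\le j\le J).$$

### 5.1 Constructing the scores

Take the polynomials from Lemma 10. Use the thresholds $\theta_i=(i-\frac12)\eta$ for $1\le i\le1/\eta$. A uniformly chosen threshold lies in a given interval of length $\ell$ with probability at most $\ell+\eta$.

Put $\Xi_0=NM_J/\eta$. For each threshold $\theta$, define the votes
$$a^+_{j,\theta}=\mathrm{clip}_{[0,1]}\min\Big\{\frac{\underline Q_j-\theta}{\eta},\,2-\frac{\Xi}{\Xi_0}\Big\},\qquad a^-_{j,\theta}=\mathrm{clip}_{[0,1]}\min\Big\{\frac{\theta-\overline Q_j}{\eta},\,2-\frac{\Xi}{\Xi_0}\Big\}.$$
Let $p^\pm_{j,\theta}=1-T_ja^\pm_{j,\theta}$. Draw one list of Gaussian vectors $g$ and keep it fixed. Define $\hat p^\pm_{j,\theta}$ by replacing the expectation in $T_j$ by the average over this list. Put $\beta=2^{-J-4}$.

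**Lemma 11.** *A list of length $d^{O(k)}\log(1/\delta')$ has the following property with probability at least $1-\delta'$. Every difference $\hat p^\pm_{j,\theta}-p^\pm_{j,\theta}$ is bounded by $\beta$ in absolute value and is $\beta$-Lipschitz on $\mathbb R^d$.*

Let $\alpha_j=2^{-j-2}$, so $\beta\le\alpha_j/4$. Let $\ell_j$ be the piecewise linear function with $\ell_j(2^{-i})=i-1$ for $1\le i\le j+2$, constant outside $[\alpha_j,1/2]$. It decreases from $j+1$ to $0$, and $|\ell_j'(p)|\le2/p$. Define
$$u^\pm_\theta=\max_j\frac{r_j}{j+1}\,\ell_j\big(\hat p^\pm_{j,\theta}\big),\qquad u_\theta=u^+_\theta-u^-_\theta.$$
As $\theta$ increases, $a^+_{j,\theta}$ decreases and $a^-_{j,\theta}$ increases. So the scores $u_i=u_{\theta_i}$ are pointwise nonincreasing in $i$.

### 5.2 Proof of Proposition 9

Assume the event of Lemma 11.

*The scores are Lipschitz.* Drop the indices on $p$ and $a$. Apply (4) to $1-a$ in any direction, and split the expectation according to whether that component of $g$ exceeds $\lambda$ in absolute value. This gives
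$$\|\nabla p\|\le(2t_j)^{-1/2}\big(\lambda p+e^{-\lambda^2/2}\big).$$
Take $\lambda=\sqrt{2\ln(1/\alpha_j)}=O(\sqrt{j+1})$. Wherever $\hat p\ge\alpha_j$ we have $p\le2\hat p$ and $\beta\le\hat p$. Using $r_j\le1$, we obtain $\|\nabla\hat p\|=O((j+1)\hat p/r_j)$ almost everywhere on that set. Since $|\ell_j'(\hat p)|\le2/\hat p$, each term in the maximum is $O(1)$-Lipschitz. Hence so is $u_\theta$.

Now assume also the event of Lemma 10. The probabilities below are over $x$ and a uniform threshold $\theta$.

*The scores rarely contradict the predictor.* Suppose $u^+_\theta(x)>0$. Then $\hat p^+_{j,\theta}(x)<1/2$ for some $j$, so $T_ja^+_{j,\theta}(x)\ge1/4$. With probability at least $1/4$ over the probes, $\underline Q_j(z_{j,1})>\theta$. If also $P(x)\le\theta$, this places $\theta$ in the interval $[P(x),\max_j\underline Q_j(z_{j,1})]$. The argument for $u^-_\theta$ is symmetric. Therefore the event
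$$E=\{u^+_\theta>0,\ P\le\theta\}\cup\{u^-_\theta>0,\ P>\theta\}$$
has probability at most $4(\mathsf{Ord}+2\eta)=O(\eta)$.

*The scores are rarely small.* Suppose $\max\{u^+_\theta(x),u^-_\theta(x)\}<r_j$. Then both $p^\pm_{j,\theta}(x)$ are at least $\alpha_j/2=2/M_j$. With probability at least $1-2e^{-2}>1/2$, one of the $M_j$ probes has $a^+_{j,\theta}<1$ and one has $a^-_{j,\theta}<1$. Unless some probe has $\Xi>\Xi_0$, it follows that
$$\min_i\underline Q_j(z_{j,i})-\eta<\theta<\max_i\overline Q_j(z_{j,i})+\eta.$$
By Markov's inequality, some probe has $\Xi>\Xi_0$ with unconditional probability at most $\eta$. Hence
$$\Pr[\max\{u^+_\theta,u^-_\theta\}<r_j]\le2(\mathsf{Wid}_j+4\eta)=O(Kr_j).$$

Outside $E$, at most one of $u^\pm_\theta$ is nonzero, so $|u_\theta|=\max\{u_\theta^+,u_\theta^-\}$. This proves (G2).

Outside $E\cup\{u_\theta=0\}$, an event of probability $O(\eta)$, we have $\mathbf 1[u_\theta>0]=\mathbf 1[P>\theta]$. The latter classifier has average error at most $\mathsf{Loss}+\eta$. This proves (G1). ∎

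## 6 Rounding to a single classifier

Set $\rho=J^{-2}$, and note that $\sigma\le\rho$. For a mixture with set of members $\mathcal U$, define
$$Y_t=\Big\{x:\ \inf_{u\in\mathcal U}u(x)\le t\ \text{ and }\ \sup_{u\in\mathcal U}u(x)\ge-t\Big\}.$$
Call the mixture *coherent* if $\gamma(Y_t)=O(Kt)$ for all $t\ge\rho$. The full learner is as follows.

> **Algorithm RobustLearn**
> 1. Repeat $O(\log(1/\delta))$ times: list finite families of scores using Proposition 14, and for each family list glued scores using Proposition 15.
> 2. Using fresh examples, discard the glued scores that fail (G2). Let $u$ be a remaining score with least empirical error.
> 3. Return $\mathbf 1[u^\sharp>0]$, where $u^\sharp$ is given by Lemma 12 with $\lambda=\sigma$.

### 6.1 Two tools

The first tool extends a boundary bound to all smaller radii.

**Lemma 12.** *Let $v$ be $\Lambda$-Lipschitz, where $1\le\Lambda=O(1)$. Suppose $\Pr[|v|\le t]=O(Kt)$ for $t\ge\lambda$. Put*
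$$v^\sharp(x)=v(x)+2\Lambda\,\mathrm{dist}(x_1,2\lambda\mathbb Z).$$
*Then $v^\sharp$ is $3\Lambda$-Lipschitz, $0\le v^\sharp-v\le2\Lambda\lambda$, and $\Pr[|v^\sharp|\le t]=O(Kt)$ for all $t>0$.*

*Proof.* Only the last claim for $t<\lambda$ needs an argument. Fix $x_2,\dots,x_d$ and an interval $I=[i\lambda,(i+1)\lambda]$. On $I$, the function $v^\sharp$ is monotone with slope at least $\Lambda$ in absolute value. So $\{|v^\sharp|\le t\}\cap I$ has length at most $2t$. If this set is nonempty, then $|v|\le4\Lambda\lambda$ throughout $I$.

The one-dimensional Gaussian density $\varphi$ satisfies $\sup_I\varphi\le\lambda^{-1}\int_I\varphi+\int_I|\varphi'|$, and $\int_{\mathbb R}|\varphi'|\le1$. Summing over the intervals and averaging over $x_2,\dots,x_d$ gives
$$\Pr[|v^\sharp|\le t]\le2t\big(\lambda^{-1}\Pr[|v|\le4\Lambda\lambda]+1\big)=O(Kt).\qquad∎$$

The second tool lets us guess a function of few coordinates. Set
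$$n=\lceil\log_2(8(J+1)J^2)\rceil,\qquad D=64n=O(\log J).$$
Let $\bar x$ consist of the first $\min\{d,D\}$ coordinates of $x$. Let $B$ be the centered ball of radius $R=\sqrt D+\sqrt{2J}$ in these coordinates. Gaussian concentration gives $\Pr[\bar x\notin B]\le\eta$.

**Lemma 13.** *There is an explicit set $\mathcal F$ of $2^{O(k)}$ functions of $\bar x$, each 1-Lipschitz with values in $[-1,1]$, such that every function with these two properties is within $\rho$ of a member of $\mathcal F$ on $B$.*

*Proof.* Choose $(O(R\sqrt D/\rho))^D=J^{O(\log J)}$ lattice points such that every point of $B$ is within $\rho/4$ of one of them. Assign to each such point $z$ a value $c_z\in[-2,2]$ that is a multiple of $\rho/4$. Let $\mathcal F$ consist of the functions $\mathrm{clip}_{[-1,1]}\min_z(c_z+\|\bar x-z\|)$. Rounding the values of a given function upward gives error at most $3\rho/4$ on $B$. Finally, $\log|\mathcal F|=J^{O(\log J)}=O(2^J)=O(k)$. ∎

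### 6.2 Making the mixture coherent

**Proposition 14.** *In time $d^{O(k)}\mathrm{poly}(\log(1/\delta'))$, one can list $2^{O(k)}$ families, each consisting of $O(\sigma^{-2})$ scores. All listed scores are $O(1)$-Lipschitz, provided that the outputs of all calls to* LearnMixture *are. With probability at least $1/2$, one family supports a good coherent mixture.*

*Proof when $d<D$.* Here $\bar x=x$. For each $v\in\mathcal F$, use the formula of Lemma 12 with $\Lambda=1$ and $\lambda=\rho$ to define
$$v^-=(v-3\rho)^\sharp,\qquad v^+=(v+\rho)^\sharp,\qquad Z=\{v^-\le0<v^+\}.$$
Obtain $\mathcal D_v$ from $\mathcal D$ by replacing the label with a fair coin whenever $x\notin Z$. Run LearnMixture on $\mathcal D_v$, and list the family
$$u_i'=\min\{v^+,\max\{v^-,u_i\}\}.$$

Consider a $v$ that is within $\rho$ of $s$ on $B$, and suppose its call returns a mixture that is good for $\mathcal D_v$. Then $v^-\le s\le v^+$ on $B$, and $\Pr[|v|\le t]\le K(t+\rho)+\eta$ for all $t>0$.

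On $Z$ we have $\mathbf 1[u_i'>0]=\mathbf 1[u_i>0]$. On $B\setminus Z$ we have $\mathbf 1[u_i'>0]=\mathbf 1[s>0]$. Under $\mathcal D_v$, all classifiers have the same error outside $Z$. So the average error of the $u_i$ on $Z$ exceeds that of $f$ by at most $O(\eta)$. Together these facts give (G1) for $\mathcal D$.

The value $u_i'(x)$ is one of $u_i(x)$, $v^-(x)$ and $v^+(x)$. Lemma 12 applies to both $v^\pm$, which gives (G2). Finally, $|u_i'-v|\le3\rho$ implies $Y_t\subseteq\{|v|\le t+3\rho\}$, which gives coherence. ∎

*Proof when $d\ge D$.* Run LearnMixture once on $\mathcal D$, and suppose its output is good.

*Step 1: make the threshold a continuous variable.* For $\omega\in\mathbb R/\mathbb Z$, let $\omega'=2\,\mathrm{dist}(\omega,\mathbb Z)$, and define
$$w(x,\omega)=\max_i\min\{u_i(x),\ i\eta-\omega'\}.$$
This function is $O(1)$-Lipschitz in $x$ and 2-Lipschitz in $\omega$. If $\omega$ is uniform, then $\omega'$ is uniform on $[0,1]$.

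Since the $u_i$ are ordered, $w(x,\omega)>0$ exactly when $\omega'<\eta\,\#\{i:u_i(x)>0\}$. Similarly, $|w(x,\omega)|\le t$ forces
$$\eta\,\#\{i:u_i(x)>t\}-t\ \le\ \omega'\ \le\ \eta\,\#\{i:u_i(x)\ge-t\}+t.$$
So $w(\cdot,\omega)$, with $\omega$ uniform, is a good mixture. Let $\mu_j$ be the joint law of $(x,\omega)$ restricted to $\{|w|\le r_j\}$. Its total mass is $m_j=O(Kr_j)$.

*Step 2: remove regions where some $\mu_j$ concentrates.* A *tube* is the set of points of $\mathbb R^D$ within distance $\sqrt D/4$ of a linear subspace of dimension at most $n$. For each $j$, repeatedly choose a tube whose not yet covered part has $\mu_j$-mass greater than $\rho m_j$. This stops after at most $J^2$ choices. Let $H$ be the union of all chosen tubes. For every tube $T$ and every $j$,
$$\mu_j(\bar x\in T\setminus H)\le\rho m_j.\tag{6}$$

A point within distance 1 of a tube is within $\sqrt D/2$ of its subspace. This has Gaussian probability at most $\Pr[\chi^2_{D/2}\le D/4]\le e^{-D/32}$. Hence
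$$\Pr[\mathrm{dist}(\bar x,H)\le1]\le(J+1)J^2e^{-2n}\le\rho.\tag{7}$$
Let $\chi\in\mathcal F$ be within $\rho$ of $(1-\mathrm{dist}(\cdot,H))_+$ on $B$.

*Step 3: vary the threshold along a random direction.* Draw $a\sim\mathcal N(0,I_D/D)$, and list nothing if $\|a\|>2$. For $b\in\{0,\rho,\dots,1-\rho\}$, consider the mixture
$$\mathbf u_b(x)=w\big(x,\ \langle a,\bar x\rangle+b+\xi+\chi(\bar x)\zeta\big),\qquad\xi\sim\mathrm{Unif}[0,\rho],\quad\zeta\sim\mathrm{Unif}[0,1].$$
Its members are $O(1)$-Lipschitz. If $b$ is uniform, the second argument is uniform modulo 1 for every $x$. So for each $a$, some $b$ satisfies (G1). We show that (G2) is likely to hold for all $b$.

Fix $b$ and $j$. Let $\kappa(x,\omega)$ be the density at $\omega$ of the second argument modulo 1, over the randomness of $\xi$ and $\zeta$. Then $\kappa\le1/\rho$ and
$$\Pr[|\mathbf u_b(x)|\le r_j]=\int\kappa\,d\mu_j.$$
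Points with $\bar x\notin B$ contribute at most $\eta$. On $H\cap B$ we have $\chi\ge1/2$, so $\kappa\le2$, and the contribution is at most $2m_j$. It remains to bound $X=\int_{\bar x\notin H}\kappa\,d\mu_j$.

For $1\le i\le n$, expand $X^i$ as an integral over $i$ points. Fix the first $i-1$ points, and let $V$ be the span of their vectors $\bar x$. Their $\kappa$-factors depend only on the projection of $a$ onto $V$. Condition on this projection and consider the last point.

- If it lies in the tube around $V$, use $\kappa\le1/\rho$. By (6), such points contribute at most $m_j$.
- Otherwise $\langle a,\bar x\rangle$ is conditionally Gaussian with standard deviation at least $1/4$. Its density modulo 1 is then at most $1+4/\sqrt{2\pi}<3$. As a function of $\langle a,\bar x\rangle$ modulo 1, $\kappa$ has integral 1. So its conditional mean is at most 3, and such points contribute at most $3m_j$.

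Thus $\mathbb E_aX^i\le4m_j\,\mathbb E_aX^{i-1}$. It follows that $\Pr_a[X>8m_j]\le2^{-n}$. A union bound over the $(J+1)J^2$ pairs $(j,b)$ shows that (G2) holds for all $b$, except with probability $1/8$. Also $\Pr[\|a\|>2]\le1/4$.

*Step 4: coherence and discretization.* Suppose $\bar x\in B$ and $\mathrm{dist}(\bar x,H)>1$. Then $|\chi(\bar x)|\le\rho$, so the values at $x$ of all members of $\mathbf u_b$ are within $4\rho$ of one another. If also $x\in Y_t$, every member has absolute value at most $t+4\rho$ at $x$. By (7) and (G2),
$$\gamma(Y_t)\le\eta+\rho+O(K(t+4\rho))=O(Kt)\qquad(t\ge\rho).$$

Round $\xi$ and $\zeta$ down to multiples of $\sigma$. This leaves $O(\sigma^{-2})$ members and changes each score by $O(\sigma)$. The mixture remains good and coherent.

The algorithm does not need to find $H$, since it lists the resulting family for every $\chi\in\mathcal F$ and every $b$. It succeeds with probability at least $0.8\cdot\frac58=\frac12$. ∎

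### 6.3 Gluing a coherent mixture into one score

**Proposition 15.** *Given a family $\mathcal U$ of $O(\sigma^{-2})$ scores, each $O(1)$-Lipschitz, one can list $2^{O(k)}$ scores that are also $O(1)$-Lipschitz. If $\mathcal U$ supports a good coherent mixture, then with probability at least $1/2$ one of the listed scores is good.*

*Proof.* Discard from $\mathcal U$, for the analysis, any score outside the support of the mixture. Let
$$\phi(x)=\Big(\frac{x_1}{1+|x_1|},\ \frac{x_2}{1+|x_2|}\Big).$$
This map is 1-Lipschitz, and $\phi(x)$ has bounded density on $(-1,1)^2$. Cover this region by $O(J^2)$ squares from a grid of side $1/J$ with a uniformly random shift.

*Gluing.* Consider a subdivision of these squares into finitely many closed squares $S$, with a score $u_S\in\mathcal U$ assigned to each. Define
$$G^\pm(x)=\min_S\max\{\pm u_S(x),\ \mathrm{dist}(\phi(x),S)\},\qquad G=G^+-G^-.$$
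Then $G$ is $O(1)$-Lipschitz. If $\phi(x)$ is interior to $S$, then $G(x)>0$ exactly when $u_S(x)>0$. Moreover, $|G(x)|>t$ if all squares within distance $t$ of $\phi(x)$ have $u_S(x)>t$, or if all have $u_S(x)<-t$. Writing $S(x)$ for the square containing $\phi(x)$, we obtain
$$\{|G|\le t\}\subseteq Y_t\cap\Big(\{|u_{S(x)}(x)|\le t\}\cup\{\phi(x)\text{ is within }t\text{ of an edge}\}\Big).\tag{8}$$

*Choosing the assignment.* To each pair $(S,u)$ associate $J+2$ costs:
$$\Pr\big[\phi(x)\in S,\ \mathbf 1[u(x)>0]\ne y\big]\qquad\text{and}\qquad\Pr\big[\phi(x)\in S,\ |u(x)|\le r_j\big]\quad(0\le j\le J).$$
These costs are additive under subdivision. Initially every grid square is active and carries the weights of the mixture.

Consider the polytope of all ways to give each active square a probability distribution on $\mathcal U$ while preserving the $J+2$ total costs. It has one equation per active square and $J+2$ further equations. At a vertex, therefore, at most $J+2$ squares use more than one score. Move to a vertex and freeze all the other squares. Split each remaining square into four active squares, which inherit its weights.

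Repeat, stopping after the vertex step that follows the $J$th round of splitting. The squares still unfrozen have total probability $O(J4^{-J})=O(\eta)$. Assign scores to them arbitrarily. Each total cost is now within $O(\eta)$ of its value for the mixture. In particular, $G$ satisfies (G1), and
$$\Pr[|u_{S(x)}(x)|\le r_j]=O(Kr_j).$$

*The cost of the edges.* For $r_j>\rho$, coherence and (8) already give (G2). Now let $t=r_j\le\rho$.

Splitting round $i$ creates $O(J)$ segments of length $O(2^{-i}/J)$. The $t$-neighborhoods of all these segments have total probability $O(t+J^2t^2)=O(t)$.

For the original grid, let $A_j$ be the set of $x$ such that $\phi(x)$ is within $r_j$ of a grid line. A fixed $x$ lies in $A_j$ with probability at most $4Jr_j$ over the shift. Therefore
$$\mathbb E_{\mathrm{shift}}\sum_{j:\,r_j\le\rho}\frac{\gamma(Y_\rho\cap A_j)}{r_j}\le4J(J+1)\,\gamma(Y_\rho)=O(K).$$
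With probability at least $1/2$ the sum is $O(K)$. Since $Y_t\subseteq Y_\rho$, inclusion (8) then gives (G2) at all the remaining radii.

*Enumeration.* There are $2^{O(J^2)}$ subdivisions obtained by splitting at most $J+2$ squares in each of $J$ rounds, and each has $O(J^2)$ squares. The algorithm lists $G$ for every such subdivision and every assignment. The number of choices is $2^{O(J^2\log(1/\sigma))}=2^{O(k)}$. ∎

### 6.4 Proof of Theorem 1

RobustLearn makes $2^{O(k)}\log(1/\delta)$ calls to LearnMixture. Choose $\delta'$ so that all their outputs are $O(1)$-Lipschitz, except with probability $\delta/3$. This requires only $\log(1/\delta')=O(k+\log(1/\delta))$.

By Propositions 14 and 15, each repetition lists a good score with probability at least $1/4$. So some repetition succeeds, except with probability $\delta/3$.

There are $2^{O(k)}\log(1/\delta)$ candidates in total. By Hoeffding's inequality, $O((k+\log(1/\delta))/\eta^2)$ fresh examples estimate all their errors and all the probabilities $\Pr[|u|\le r_j]$ to within $\eta$, except with probability $\delta/3$. Discard a candidate if its estimate at some $r_j$ exceeds $C_2Kr_j$, for a large universal $C_2$. Since $\eta\le Kr_j$, the good candidate survives and every survivor satisfies (G2). The survivor $u$ with least empirical error is therefore good.

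Let $h=\mathbf 1[u^\sharp>0]$. By Lemma 12 and (2), $\mathrm{Bdry}_r(h)=O(Kr)$ for every $r>0$. Since $|u^\sharp-u|=O(\sigma)$, we also have
$$\mathrm{err}(h)\le\mathsf{opt}_K+O(\eta)\le\mathsf{opt}_K+\varepsilon$$
once $C_\star$ is large enough.

Every candidate is an explicit formula that can be evaluated deterministically in time $d^{O(k)}\mathrm{poly}(\log(1/\delta))$. Since $d\ge2$, the factors $2^{O(k)}$ are absorbed into $d^{O(k)}$. ∎

## Appendix A: Sample implementation

### A.1 Solving the program (proof of Lemma 10)

The Hermite coefficients range over a product of $2J+3$ unit balls in $\mathbb R^N$. On this set consider the convex function
$$\Theta=\mathsf{Loss}+\eta^{-1}(\mathsf{Ord}-C_1\eta)_++\eta^{-1}\sum_j(\mathsf{Wid}_j-C_1Kr_j)_+.$$
Proposition 4 gives $\min\Theta\le\mathsf{opt}_K+O(\eta)$. At any point with $\Theta\le\min\Theta+\eta$, the loss is at most $\mathsf{opt}_K+O(\eta)$ and each penalty is $O(1)$. So each constraint is violated by at most $O(\eta)$, and the point satisfies the lemma.

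Let $\hat\Theta$ be the random convex function obtained by replacing all expectations by averages over a batch of $m$ examples with their probes. By (3), each integrand and its Lipschitz constant in the coefficients are $O(1+\sum\sqrt\Xi)$. Here the sum runs over $x$ and its $O(1/\eta)$ probes. This bound has second moment $\mathrm{poly}(N,1/\eta)$. Consequently, at every point,
$$|\mathbb E\hat\Theta-\Theta|\le\mathrm{poly}(N,1/\eta)/\sqrt m,$$
and the subgradients of $\hat\Theta$ have second moment at most $G^2=\mathrm{poly}(N,1/\eta)$.

Run projected stochastic subgradient descent on $\mathbb E\hat\Theta$, with a fresh batch at each step. On a domain of diameter $\Delta$, the average of $T$ iterates has expected suboptimality $O(\Delta G/\sqrt T)$ [NJLS09]. Taking $m$ and $T$ polynomial in $N$ and $1/\eta$ makes the expected suboptimality for $\Theta$ at most $\eta/10$. Markov's inequality completes the proof. ∎

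### A.2 Fixing the probes (proof of Lemma 11)

Fix one vote function $a$. It vanishes where $\Xi\ge2\Xi_0$, so by (3) it is globally $G$-Lipschitz with $G=\mathrm{poly}(N,1/\eta)$. Write $z(x,g)$ for the probe of $x$ determined by $g$. Consider the two classes of functions
$$g\mapsto a(z(x,g)),\qquad g\mapsto\frac{a(z(x,g))-a(z(x',g))}{\|x-x'\|}\quad(x\ne x').$$
They are bounded by $1$ and $G$, respectively.

Treat $x$, $x'$ and $\|x-x'\|$ as $2d+1$ real parameters. Comparing one of these functions with a real number is then a Boolean combination of $O(1)$ polynomial inequalities of degree $O(k)$ in the parameters. By [GJ95], such classes have pseudo-dimension $V=O(d\log k)$.

For a class bounded by $G$ with pseudo-dimension $V$, a sample of size
$$O\big((G/\beta)^2(V\log(G/\beta)+\log(1/\delta''))\big)$$
estimates all means to within $\beta$ with probability at least $1-\delta''$ [Hau92]. The first class gives the uniform bound in the lemma, and the second gives the Lipschitz bound. Take a union bound over the $2(J+1)/\eta$ vote functions. ∎

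## Appendix B: Finite propagation speed (proof of Fact 5)

Assume $\tau\ge0$. First let $g$ be a polynomial, and put $w=L^{-1/2}\sin(\tau\sqrt L)g$, where the multiplier on constants is $\tau$. Then $w_{\tau\tau}=-Lw$ and $w_\tau=W_\tau g$, and $w=0$ at time zero.

For a bounded $\lambda$-Lipschitz function $\varphi$, define
$$\mathcal E(\tau)=\int\big(w_\tau^2+\|\nabla w\|^2\big)e^\varphi\,d\gamma.$$
Gaussian integration by parts gives
$$\mathcal E'=-2\int w_\tau\langle\nabla\varphi,\nabla w\rangle e^\varphi\,d\gamma\le\lambda\mathcal E.$$
Hence
$$\int(W_\tau g)^2e^\varphi\,d\gamma\le e^{\lambda\tau}\int g^2e^\varphi\,d\gamma.$$
By density, this inequality holds for all $g\in L_2$.

Now let $g$ vanish outside $B$, put $\Delta=\mathrm{dist}(A,B)$, and take $\varphi=\lambda\min\{\mathrm{dist}(\cdot,B),\Delta\}$. Then
$$\int_A(W_\tau g)^2\,d\gamma\le e^{-\lambda(\Delta-\tau)}\|g\|_2^2.$$
Letting $\lambda\to\infty$ proves the fact. ∎
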